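\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{constrInternal}[thm]{Construction}
\newenvironment{construction}[1]
 {\begin{constrInternal}[{for Problem~\ref{#1}}]}
 {\qed\end{constrInternal}}

\newcommand{\op}{\mathsf{op}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\homt}{\mathsf{hom}}
\newcommand{\sci}{\mathsf{i}}
\newcommand{\scer}{\mathsf{e_R}}
\newcommand{\scel}{\mathsf{e_L}}
\newcommand{\comp}{\mathsf{comp_R}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{T}}
\newcommand{\tot}{{\textstyle\int}}

\title{Higher models of directed homotopy type theory}
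\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
North introduced a homomorphism type former for Martin-L\"of type theory and interpreted it in $1$-categories. Its intended semantics were higher categories and directed spaces.

Our main result is an interpretation of North's rules in $(\infty,1)$-categories, with $\Sigma$-types and a directed univalent universe. We show that this is as far as the rules go: in the presence of $\Sigma$-types, they have no standard interpretation in $2$-categories, and the interpretation in directed spaces that North proposed does not exist.

We then recover both of these semantics in modified form. With a different directed structure on path spaces, the rules hold for directed spaces and admit a universe. With one side condition, which cannot be dropped, they hold for strict $\omega$-categories.
\end{abstract}

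\tableofcontents

\section{Introduction}

The groupoid model of Martin-L\"of type theory shows that identity types can carry structure. The simplicial model \cite{KL} shows that they can carry it in every dimension. North \cite{Nor} took the first of these steps for directed paths. She specified a type former $\homt$, together with auxiliary type formers $\core$ and $\op$, and interpreted them in the category of small categories.

In that interpretation $\homt_T(a,b)$ is a set, so nothing is gained by iterating $\homt$. Yet iteration was one of the design criteria of the theory, which was meant to describe higher categories and directed spaces. In this paper, we determine to what extent it does so. We assume three inaccessible cardinals $\mu<\kappa<\lambda$.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item North's rules have an interpretation in which closed types are $(\infty,1)$-categories, $T^\core$ is the maximal $\infty$-groupoid, $T^\op$ is the opposite, and $\homt_T(a,b)$ is the mapping space. It has $\Sigma$-types and a directed univalent universe.
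\item The rules, with $\Sigma$-types, have no standard interpretation in any class of higher categories which contains the finite $2$-categories. Nor do they have the interpretation in directed spaces sketched in \cite[\S4.2]{Nor}.
\item The rules have an interpretation, with $\Sigma$-types and a universe, in which every $\mu$-small directed space $X$ is presented by a closed type. Its core presents $X$ with only constant directed paths, and its opposite presents $X$ with paths reversed. The type $\homt_X(a,b)$ presents the space of directed Moore paths from $a$ to $b$, with only constant directed paths.
\item If $\core$, $\op$ and $\homt$ are applied only to flat types, the rules have an interpretation in strict $\omega$-categories in which $\homt_T(a,b)$ is the $\omega$-category of cells from $a$ to $b$. Every type indexed by a $1$-category is flat, and the $1$-categorical part of this interpretation is North's.
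\end{enumerate}
In each interpretation, all operations commute strictly with substitution and both computation rules hold strictly.
\end{thm}

Here `standard' means that closed types and terms have their expected meanings (Section~\ref{sec:obstruction}). A type is `flat' if the $2$-cells and higher cells of its context act trivially on it (Section~\ref{sec:omega}). By (1) and (2), the largest $r$ for which North's rules describe $(\infty,r)$-categories is $r=1$.

\subsection{Previous work}

Neumann and Altenkirch \cite{NA}, Neumann \cite{Neu}, and Chu and North \cite{ChN} have developed North's theory by adding neutral contexts, stronger eliminators and twisted types. Their semantics are in $1$-categories or preorders, and both \cite{Neu} and \cite{ChN} leave higher categories to future work. We know of no earlier interpretation of North's rules with both non-invertible morphisms and non-trivial higher cells. Simplicial type theory \cite{RS,GWB} does have $\infty$-categorical semantics. Its rules are different: morphisms are defined from an interval, and only some types are categories.

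It is well known that taking opposites reverses natural transformations, which prevents the obvious interpretation of $\op$ over a $2$-category. Part (2) says more, since it assumes nothing about how dependent types are interpreted.

Our methods have several sources. We obtain stability under substitution by Voevodsky's method of universes \cite{KL}, applied to the universe of Cisinski and Nguyen \cite{CiN}. Fibrewise opposites and twisted arrows were studied by Barwick, Glasman and Nardin \cite{BGN}. Our eliminators come from deformation retractions, as do those of van den Berg and Garner \cite{vdBG} for identity types. The universe in (3) is a Hofmann--Streicher universe \cite{HS}; see \cite{Mes} for such universes in presheaves of categories. The comprehension in (4) is the Grothendieck construction of Warren's $\omega$-groupoid model \cite{War}, and flatness is in the spirit of the restriction to neutral contexts in \cite{NA}.

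\subsection{Organization}

In Section~\ref{sec:syntax}, we recall the rules and prove part (2) of Theorem~\ref{main}. Sections~\ref{sec:infty}, \ref{sec:spaces} and \ref{sec:omega} prove parts (1), (3) and (4), respectively.

\section{The syntax}\label{sec:syntax}

We recall the rules of \cite[\S2]{Nor}. Each is stated over an arbitrary context $\Gamma$, which we suppress.

For each type $T$ there are types $T^\core$ and $T^\op$, and each $t:T^\core$ gives terms $\sci t:T$ and $\sci^\op t:T^\op$. Formation and introduction are
\[
\frac{s:T^\op\qquad t:T}{\homt_T(s,t)\ \mathsf{type}}
\qquad\qquad
\frac{t:T^\core}{1_t:\homt_T(\sci^\op t,\sci t)}.
\]
Right elimination has the premises
\begin{align*}
s:T^\core&\vdash\Theta(s)\ \mathsf{type},\\
s:T^\core,\ t:T,\ f:\homt_T(\sci^\op s,t),\ \theta:\Theta(s)&\vdash D(f,\theta)\ \mathsf{type},\\
s:T^\core,\ \theta:\Theta(s)&\vdash d(\theta):D(1_s,\theta).
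\end{align*}
It produces a term $\scer(d,f,\theta):D(f,\theta)$, and the computation rule is $\scer(d,1_s,\theta)\equiv d(\theta)$. The left rules, for $\scel$, are the same except that $D$ lives in the context
\[ s:T^\op,\ t:T^\core,\ f:\homt_T(s,\sci t),\ \theta:\Theta(t). \]

We use two derived operations \cite[Propositions 2.1 and 2.2]{Nor}. For a family $t:T\vdash S(t)$, a term of $S(\sci s)$ can be \emph{transported} along $f:\homt_T(\sci^\op s,t)$ to a term of $S(t)$. Transporting $g:\homt_T(r,\sci s)$ gives a composite $\comp(g,f):\homt_T(r,t)$ with $\comp(g,1_s)\equiv g$.

\subsection{Interpretations and contractions}\label{sec:contr}

An \emph{interpretation} is a category with families equipped with these operations, all commuting strictly with substitution. Terms of a type $T$ are sections of the projection $\Gamma.T\to\Gamma$.

We will construct all our eliminators in the same way. In each setting there is a limit-preserving path functor $P$, with natural endpoint maps $PX\rightrightarrows X$ and a natural map $X\to PX$ giving constant paths. A \emph{homotopy} is a map $X\to PY$. Let $\rho:B\to A$ have a section $j$. A \emph{contraction} of $(\rho,j)$ is a homotopy $h$ from $j\rho$ to $1_B$ such that the homotopies $\rho h$ and $hj$ are constant. Since $P$ preserves pullbacks, a contraction pulls back along any map $A'\to A$: we pair $h$ with the constant homotopy of $A'$.

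For right elimination we take
\begin{equation}\label{AB}
A=\Gamma.T^\core,\qquad B=\Gamma.T^\core.T.\homt_T(\sci^\op s,t),\qquad j(s)=(s,\sci s,1_s),
\end{equation}
with $\rho$ the projection. Pulling back along $A.\Theta\to A$ gives the contexts of $d$ and of $D$. The rule then asks us to extend a section of $D$ along the pullback of $j$.

\subsection{An obstruction}\label{sec:obstruction}

The rules allow us to apply $\op$ to a $\homt$ type whose endpoint is a variable. This constrains the $2$-cells of every type. Write $H(s,t)$ for $\homt_T(\sci^\op s,t)$.

\begin{thm}\label{obstruction}
In any interpretation, let $T$ be a closed type, let $a:T^\core$ and $b:T$ be closed terms, and let $H=H(a,b)$. Assume one of the following.
\begin{enumerate}
\item[(a)] There are $\Sigma$-types, and there are closed terms $v:H(a,\sci a)^\op$ and $w:\homt_{H(a,\sci a)}(v,1_a)$.
\item[(b)] There is a closed term $u:H(a,\sci a)^\core$ such that $\comp(\sci u,z)=z$ for all closed $z:H$.
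\end{enumerate}
Then there is a term $z:H\vdash R(z):H^\op$ with the following property. For closed $x:H^\core$ and $z:H$, if $\homt_H(\sci^\op x,z)$ has a closed term, then so does $\homt_H(R(z),\sci x)$.
\end{thm}

\begin{proof}
Apply right elimination with $\Theta(s)=H(s,\sci s)^\op$, $D=H(s,t)^\op$ and $d(\theta)=\theta$. This gives a term $r(f,\theta):H(s,t)^\op$ with $r(1_s,\theta)\equiv\theta$.

In case (a), apply right elimination again, with
\[
\Theta(s)=\sum_{y:H(s,\sci s)^\op}\homt_{H(s,\sci s)}(y,1_s),\qquad
D(f,\theta)=\homt_{H(s,t)}\bigl(r(f,\pi_1\theta),f\bigr).
\]
Since $D(1_s,\theta)\equiv\homt(\pi_1\theta,1_s)$, we may take $d(\theta)=\pi_2\theta$. Substitute $a$, $b$ and $(v,w)$ for $s$, $t$ and $\theta$, and put $R(z)=r(z,v)$.

In case (b), use instead
\[
\Theta(s)=H(s,\sci s)^\core,\qquad
D(f,\theta)=\homt_{H(s,t)}\bigl(r(f,\sci^\op\theta),\comp(\sci\theta,f)\bigr).
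\]
Since $D(1_s,\theta)\equiv\homt(\sci^\op\theta,\sci\theta)$, we may take $d(\theta)=1_\theta$. Substitute $a$, $b$ and $u$, and put $R(z)=r(z,\sci^\op u)$.

In both cases, we obtain a closed term $\varepsilon(z):\homt_H(R(z),z)$ for each closed $z:H$. Now fix $x$ and consider the family
\[ z:H\vdash S(z):=\homt_H(R(z),\sci x). \]
We have $\varepsilon(\sci x):S(\sci x)$. Transporting it along a term of $\homt_H(\sci^\op x,z)$ gives a term of $S(z)$.
\end{proof}

Call an interpretation in a class of higher categories \emph{standard} if the following hold.
\begin{itemize}
\item Each member of the class is a closed type, and the closed terms of a closed type are its objects.
\item For closed $T$, the maps $\sci$ and $\sci^\op$ identify the objects of $T^\core$ with those of $T$ and $T^\op$, up to equivalence.
\item For closed terms, $\homt_T(s,t)$ is the higher category of morphisms from $s$ to $t$, and $1_a$ is an identity morphism.
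\end{itemize}

A \emph{directed space} \cite{Gra} is a space with a set of paths $[0,1]\to X$, called directed. This set contains the constant paths and is closed under concatenation and under precomposition with non-decreasing continuous maps $[0,1]\to[0,1]$. In the proposal of \cite[\S4.2]{Nor}, closed terms are points, and $X^\core$ and $X^\op$ have the same points as $X$. The type $\homt_X(a,b)$ is the space of directed paths from $a$ to $b$, and its directed paths are the homotopies which are directed in the homotopy coordinate.

\begin{cor}\label{nogo}
Let $\mathcal W$ be the $2$-category with two objects $a,b$ in which $\mathcal W(a,b)$ is the poset $x\to z\leftarrow y$, $\mathcal W(b,a)$ is empty, and both endomorphism categories are trivial. No standard interpretation with $\Sigma$-types contains $\mathcal W$. No interpretation with $\Sigma$-types follows the above proposal for directed spaces.
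\end{cor}

\begin{proof}
In both situations hypothesis (a) holds, with $v$ and $w$ identities. In $\mathcal W$, the $1$-cell $R(z)$ would have $2$-cells to both $x$ and $y$, and there is no such $1$-cell.

For directed spaces, let $T$ be $[0,1]$ with the non-decreasing paths, and let $a=0$ and $b=1$. The points of $H$ are the non-decreasing continuous surjections $[0,1]\to[0,1]$. There is a directed path from $p$ to $q$ in $H$ exactly when $p\le q$ pointwise; for one direction, interpolate linearly. Let $z$ be the identity map. Each path $u\mapsto u^n$ lies below $z$, so $R(z)(u)\le u^n$ for all $n\geq1$. Then $R(z)$ vanishes on $[0,1)$ and takes the value $1$ at $1$, contradicting continuity.
\end{proof}

This proves Theorem~\ref{main}(2).

\section{The semantics in $\infty$-categories}\label{sec:infty}

In this section, `$\infty$-category' means quasi-category. The path functor is $PX=X^{\Delta^1}$.

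\subsection{Cocartesian fibrations}

We use the following facts. Results cited from \cite{HTT} are dualized where necessary.
\begin{enumerate}
\item[(F1)] Cocartesian fibrations are closed under composition and pullback. Given inner fibrations $X\to Y\to Z$, an edge of $X$ whose image in $Y$ is cocartesian over $Z$ is cocartesian over $Y$ if and only if it is cocartesian over $Z$ \cite[2.4.2.3, 2.4.1.3]{HTT}.
\item[(F2)] The cocartesian model structure on marked simplicial sets over $S$ presents the $\infty$-category of functors $S\to\Cat_\infty$. A cocartesian fibration corresponds to the functor given by its fibres and transport functors \cite[3.2.0.1]{HTT}.
\item[(F3)] For an $\infty$-category $C$, there is a natural left fibration $\Tw(C)\to C^{\mathrm{op}}\times C$ whose fibres are the mapping spaces of $C$. The functor $\Tw$ preserves equivalences. A morphism $x\to y$ is an isomorphism if and only if it is initial in the fibre of $\Tw(C)\to C^{\mathrm{op}}$ over $x$, if and only if it is initial in the fibre of $\Tw(C)\to C$ over $y$ \cite[\S\S8.1.1--8.1.2, Tag 03KB]{Ker}.
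\end{enumerate}

\begin{lemma}\label{left}
Let $m:X\to Y$ be an inner fibration between cocartesian fibrations over $S$ which preserves cocartesian edges. If each $m_s:X_s\to Y_s$ is a left fibration, then so is $m$.
\end{lemma}

\begin{proof}
By \cite[2.4.2.11]{HTT}, $m$ is a locally cocartesian fibration. Its fibres are Kan complexes, so every edge is locally cocartesian. Such edges are therefore closed under composition, and $m$ is a left fibration by \cite[2.4.2.8, 2.4.2.4]{HTT}.
\end{proof}

\begin{lemma}\label{small}
Every cocartesian fibration $X\to S$ of $\infty$-categories has a retract $X'$ over $S$, equivalent to $X$ over $S$, with the following property. If $\nu\in\{\mu,\kappa\}$ and the fibres over the vertices of a simplex $\Delta^n\to S$ are essentially $\nu$-small, then $X'\times_S\Delta^n$ is $\nu$-small.
\end{lemma}

\begin{proof}
Let $X'\to S$ be a minimal model of the inner fibration \cite[2.3.3.8]{HTT}. As $\Delta^n$ has no non-trivial isomorphisms, $X'\times_S\Delta^n$ is a minimal $\infty$-category. Its objects lie in the $n+1$ fibres. Each of its mapping spaces is empty or, by cocartesian transport, equivalent to a mapping space of a fibre. So it is essentially $\nu$-small, and hence $\nu$-small by minimality \cite[5.4.1.2]{HTT}.
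\end{proof}

The next two lemmas will give the eliminators.

\begin{lemma}\label{contract}
Let $\rho:B\to A$ be a cocartesian fibration of $\infty$-categories. Let $j$ be a section which takes each edge to a cocartesian edge and each vertex to an initial object of its fibre. Then $(\rho,j)$ has a contraction.
\end{lemma}

\begin{proof}
For a vertex $a$ of $A$, consider the left fibration $B_{ja/}\to B\times_A A_{a/}$. Its fibre over $(b,\phi:a\to a')$ is the fibre of $\Map_B(ja,b)\to\Map_A(a,a')$ over $\phi$. Since $j\phi$ is cocartesian, this is equivalent to $\Map_{B_{a'}}(ja',b)$ \cite[2.4.4.2]{HTT}, which is contractible. So the left fibration is a trivial fibration \cite[2.1.3.4]{HTT}. In other words, for $n\ge1$, we can solve every lifting problem of $\partial\Delta^n\subset\Delta^n$ against $\rho$ in which the first vertex goes to the image of $j$.

Define $h$ to be $j\rho$ on $\{0\}\times B$, the identity on $\{1\}\times B$, and the projection on $\Delta^1\times j(A)$. These maps agree on overlaps, and they lie over the constant homotopy on $\rho$. Every other non-degenerate simplex of $\Delta^1\times B$ has positive dimension and has its first vertex in $\{0\}\times B$. So we can extend $h$, over the constant homotopy on $\rho$, one skeleton at a time.
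\end{proof}

\begin{lemma}\label{extend}
Let $(\rho:B\to A,\,j)$ be maps of simplicial sets with a contraction $h$. Let $p:D\to B$ be a cocartesian fibration, and let $d:A\to D$ satisfy $pd=j$. Then $p$ has a section $e$ with $ej=d$.
\end{lemma}

\begin{proof}
The inclusion
\[ \bigl(\{0\}\times B^\flat\bigr)\cup\bigl((\Delta^1)^\sharp\times j(A)^\flat\bigr)\subset(\Delta^1)^\sharp\times B^\flat \]
is marked anodyne \cite[3.1.2.3]{HTT}. Map its domain to $D$ by projecting to $B$ and applying $d\rho$. This map lies over $h$, because $h$ starts at $j\rho$ and $hj$ is constant. It sends marked edges to degenerate edges, which are cocartesian. By \cite[3.1.1.6]{HTT} it extends to a lift of $h$. Let $e$ be the restriction of this lift to $\{1\}\times B$.
\end{proof}

\subsection{The category with families}

For $\nu\in\{\mu,\kappa\}$, let $Q_\nu$ be the simplicial set whose $n$-simplices are the isomorphism classes of cocartesian fibrations $X\to\Delta^n$ with $X$ $\nu$-small, equipped with well-orderings of the fibres as in \cite[\S2.1]{KL}. It carries a tautological cocartesian fibration. Any cocartesian fibration which is $\nu$-small over each simplex is a pullback of this one. Cisinski and Nguyen \cite{CiN} prove that $Q_\nu$ is an $\infty$-category and that it is the $\infty$-category of $\nu$-small $\infty$-categories. In particular, its mapping space from $C$ to $C'$ is equivalent to the maximal Kan complex in $\operatorname{Fun}(C,C')$.

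Write $Q=Q_\kappa$, and write $E\to Q$ for the tautological fibration. A context is a $\lambda$-small simplicial set. A type in context $\Gamma$ is a map $T:\Gamma\to Q$, and $\Gamma.T$ is the pullback of $E$ along $T$. A term is a lift of $T$ to $E$. Substitution is precomposition, so it is strictly functorial. Closed types are $\infty$-categories, and so is every context built from the empty one by extension.

\subsection{$\core$, $\op$, and $\homt$ formation and introduction}

It suffices to treat the universal type $1_Q:Q\to Q$.

\begin{prob}\label{formers}
To construct cocartesian fibrations $E^\core\to Q$ and $E^\op\to Q$, a left fibration $m:W\to E^\op\times_QE$, and a map $E^\core\to W$ over $Q$. These should give the maximal $\infty$-groupoid, the opposite, and the mapping spaces of each fibre of $E$. The three fibrations should be $\kappa$-small over each simplex, and $\mu$-small over each simplex lying over $Q_\mu$.
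\end{prob}

\begin{example}
Over a single $\infty$-category $C$, we can take $W=\Tw(C)$, and let the core be the maximal Kan complex spanned by the isomorphisms in $\Tw(C)$. With this choice, the core maps strictly to both $C$ and $C^{\mathrm{op}}$.
\end{example}

\begin{construction}{formers}
The functors $\Tw$ and $(-)^{\mathrm{op}}$ preserve equivalences. Hence they descend to $\Cat_\infty$, together with the natural transformation $\Tw(C)\to C^{\mathrm{op}}\times C$. Let $F:Q\to\Cat_\infty$ classify $E$. By (F2) and Lemma~\ref{small}, $(-)^{\mathrm{op}}\circ F$ classifies a cocartesian fibration $E^\op\to Q$ of the required size.

By (F2) again, the natural transformation gives a map $m:W\to E^\op\times_QE$ of cocartesian fibrations over $Q$, where $W$ is classified by $\Tw\circ F$. After factoring, we may assume that $m$ is a fibration in the cocartesian model structure. Then $m$ is an inner fibration which preserves cocartesian edges. Over a vertex $q$, it is an isofibration equivalent to $\Tw(E_q)\to E_q^{\mathrm{op}}\times E_q$, and hence a left fibration. By Lemma~\ref{left}, $m$ is a left fibration. Applying Lemma~\ref{small} to $m$, we may assume that it has the required size.

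Call a vertex of $W_q$ a \emph{unit} if it corresponds to an isomorphism of $E_q$. Transport in $W$ along an edge $\phi$ of $Q$ is equivalent to $\Tw(F\phi)$, so it preserves units. Let $E^\core\subset W$ consist of the simplices whose vertices are units and whose edges are cocartesian over $Q$. The simplices of $W$ with cocartesian edges form a left fibration over $Q$ \cite[2.4.2.5]{HTT}. Since units are preserved by transport, $E^\core\to Q$ is also a left fibration. It inherits the size bounds from $W$.

Let $\sci^\op:E^\core\to E^\op$ and $\sci:E^\core\to E$ be the two components of $m$. Over $q$, the map $\sci$ is a Kan fibration from $E^\core_q$ to the maximal Kan complex of $E_q$. By (F3), its fibre over $y$ is the Kan complex of initial objects in the fibre of $W_q\to E_q$ over $y$. This is non-empty and hence contractible. So $E^\core_q$ is equivalent to the maximal Kan complex of $E_q$. The same argument applies to $\sci^\op$.
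\end{construction}

Choose, once and for all, classifying maps
\[ \core,\op:Q\to Q,\qquad \homt:E^\op\times_QE\to Q \]
for $E^\core$, $E^\op$ and $m$. Put $T^\core=\core\circ T$ and $T^\op=\op\circ T$. Terms of these types are lifts of $T$ to $E^\core$ and $E^\op$, and $\sci$ and $\sci^\op$ act on them by postcomposition. Put $\homt_T(s,t)=\homt\circ(s,t)$, and let $1_t$ be the composite of $t$ with $E^\core\subset W$. All these operations are postcompositions, so they commute strictly with substitution.

\subsection{$\homt$ elimination and computation}

\begin{prob}\label{elim}
To construct, for all $(\Gamma,T,\Theta,D,d)$ as in the right or left elimination rule, a section of $D$ which extends $d$, compatibly with substitution in $\Gamma$.
\end{prob}

\begin{construction}{elim}
Consider the right rule. For the universal type, the data \eqref{AB} are
\[ A=E^\core,\qquad B=E^\core\times_{E^\op}W,\qquad j(k)=(k,k). \]
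The map $W\to E^\op$ is $m$ followed by a pullback of $E\to Q$. So it is a cocartesian fibration, and so is its pullback $\rho:B\to A$.

We check the hypotheses of Lemma~\ref{contract}. The fibre of $\rho$ over a unit $k$ is the fibre of $W\to E^\op$ over $\sci^\op k$, and $k$ is initial there by (F3). An edge of $E^\core$ is cocartesian over $Q$ as an edge of $W$, and so is its image in $E^\op$. By (F1) it is cocartesian for $W\to E^\op$. Hence $j$ takes it to a $\rho$-cocartesian edge. We obtain a contraction of $(\rho,j)$.

Given $(\Gamma,T,\Theta,D,d)$, pull this contraction back along $\Gamma.T^\core.\Theta\to E^\core$. Lemma~\ref{extend} then gives a section of $D$ which extends $d$.

It remains to choose these sections coherently. Consider the presheaf which sends $\Gamma$ to the set of all $(T,\Theta,D,d)$ over $\Gamma$. These data are maps into $Q$ and $E$ out of iterated pullbacks over $\Gamma$. Colimits of simplicial sets are stable under pullback, so the presheaf takes colimits to limits. It is therefore represented by a $\lambda$-small simplicial set $V$. Choose a section for the universal data over $V$, and define $\scer$ in general by pulling it back along the unique map $\Gamma\to V$ classifying the given data. This commutes with substitution, and the computation rule pulls back from $V$.

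For the left rule, $B$ is $W\times_EE^\core$. We repeat the argument with $E$ and $E^\op$ exchanged, using the other half of (F3).
\end{construction}

\subsection{$\Sigma$-types and the universe}

As above, the pairs $(T:\Gamma\to Q,\ S:\Gamma.T\to Q)$ are represented by a simplicial set $V'$. For the universal pair, $V'.T.S\to V'$ is a cocartesian fibration by (F1), and it is $\kappa$-small over each simplex. A classifying map for it gives types $\Sigma_TS$ and isomorphisms $\Gamma.\Sigma_TS\cong\Gamma.T.S$ over $\Gamma$, stable under substitution. These are $\Sigma$-types.

The $\infty$-category $Q_\mu$ is $\kappa$-small, so it is a closed type $\mathsf U$. Its terms in context $\Gamma$ are the maps $\Gamma\to Q_\mu$, and they are decoded by the inclusion $Q_\mu\subset Q$. A type factors through $Q_\mu$ exactly when its fibration is $\mu$-small over each simplex. So $\mathsf U$ is closed under $\core$, $\op$, $\homt$ and $\Sigma$. It is directed univalent: by the theorem of \cite{CiN}, $\homt_{\mathsf U}(C,C')$ is equivalent to the space of functors $C\to C'$.

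This proves Theorem~\ref{main}(1). Note that for a Kan complex $X$, iterating $\homt$ at identities gives the loop spaces $\Omega^nX$. So the iterated $\homt$ types can be non-trivial at every level.

\section{The semantics in directed spaces}\label{sec:spaces}

Corollary~\ref{nogo} forces us to change the proposal of \cite[\S4.2]{Nor}. We will parametrize paths in the manner of Moore and give path spaces only constant directed paths.

\subsection{Background}

A \emph{topological category} $C$ is a category internal to topological spaces. Regard the ordered space $[0,1]$ as a topological category $\vec I$. Let $|C|$ be the space of objects of $C$, where a path is directed if it is the object part of a continuous functor $\vec I\to C$.

This is a directed space. Reparametrization is precomposition with an endofunctor of $\vec I$, and concatenation uses the composition of $C$. Moreover, $|C^{\mathrm{op}}|$ is $|C|$ with its paths reversed. If $C$ has only identity morphisms, then $|C|$ has only constant directed paths.

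Conversely, a directed space $X$ has a \emph{Moore category} $MX$ with space of objects $X$. A morphism is a pair $(\ell,p)$, where $\ell\ge0$ and $p:[0,\infty)\to X$ is constant on $[\ell,\infty)$, and $u\mapsto p(\ell u)$ is directed. We use the compact-open topology, and composition is concatenation.

\begin{lemma}\label{moore}
We have $|MX|=X$. The object parts of the continuous functors $MX\to MY$ are exactly the continuous maps $X\to Y$ which preserve directed paths.
\end{lemma}

\begin{proof}
A directed path $p$ is the object part of the functor which sends $u\le v$ to $\bigl(v-u,\ w\mapsto p(\min(u+w,v))\bigr)$.

Conversely, let $F:\vec I\to MX$ have object part $p$. Write $F(0\le1)=(L,q)$, and let $\ell(u)$ be the length of $F(0\le u)$. Then $\ell$ is continuous and non-decreasing. The equation $F(0\le1)=F(u\le1)F(0\le u)$ gives $p(u)=q(\ell(u))$. So $p$ is a reparametrization of a directed path, and is directed.

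The second claim follows because $M$ and $|{-}|$ are functors.
\end{proof}

\subsection{The interpretation}

We first write out North's interpretation in the category $\Cat$ of $\kappa$-small categories, taking terms to be sections as in \cite{NA,ChN}. A type over a category $G$ is a functor $T:G\to\Cat$, and $G.T$ is its Grothendieck construction. A term $t$ consists of objects $t_g\in T(g)$ and morphisms $t_\phi:T(\phi)t_g\to t_{g'}$ for $\phi:g\to g'$, such that $t_1=1$ and $t_{\psi\phi}=t_\psi\circ T(\psi)t_\phi$.

The types $T^\core$ and $T^\op$ take the set of objects and the opposite of each $T(g)$, and $\sci$ and $\sci^\op$ are the inclusions. The type $\homt_T(s,t)$ sends $g$ to the set $T(g)(s_g,t_g)$, on which $\phi$ acts by $f\mapsto t_\phi\circ T(\phi)f\circ s_\phi$. The term $1_t$ picks out identities. The type $\Sigma_TS$ sends $g$ to $T(g).S(g,-)$.

The context of $D$ in the right elimination rule has objects $b=(g,s,t,f,\theta)$. Let $h_b:j\rho b\to b$ be the morphism given by $f$ in the $t$-coordinate and by identities elsewhere. For $\beta:b\to b'$ with components $\phi$ in $G$ and $\alpha$ in the $t$-coordinate, we have $f'=\alpha\circ T(\phi)f$. Hence $\beta h_b=h_{b'}\,j\rho(\beta)$, and $h$ is a contraction. Define
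\begin{equation}\label{catJ}
e_b=D(h_b)(d_{\rho b}),\qquad e_\beta=D(h_{b'})(d_{\rho\beta}).
\end{equation}
By the naturality of $h$, the morphism $e_\beta$ has domain $D(\beta)e_b$, and $e$ inherits the equations of a term from $d$. Since $hj$ is the identity, $e$ extends $d$. Left elimination is right elimination for $T^\op$. All these formulas commute with precomposition.

Now let $\Sp$ be the category of $\mu$-small topological spaces, that is, those of rank less than $\mu$. This category is $\kappa$-small.

\begin{prob}\label{spatial}
To construct an interpretation with $\Sigma$-types whose contexts, and whose closed types, are the functors $\Sp^{\mathrm{op}}\to\Cat$.
\end{prob}

\begin{construction}{spatial}
Substitutions are natural transformations. For a context $\Gamma$, let $\tot\Gamma=\Sp^{\mathrm{op}}.\Gamma$. Its morphisms $(c,\gamma)\to(c',\gamma')$ are pairs of a map $u:c'\to c$ and a morphism $\phi:u^*\gamma\to\gamma'$. Call the morphisms $(u,1)$ \emph{restrictions}. Substitutions $\Delta\to\Gamma$ correspond to functors $\tot\Delta\to\tot\Gamma$ over $\Sp^{\mathrm{op}}$ which preserve restrictions.

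A type in context $\Gamma$ is a functor $T:\tot\Gamma\to\Cat$, and substitution is precomposition. Put
\[ (\Gamma.T)(c)=\Gamma(c).T(c,-),\qquad u^*(\gamma,x)=(u^*\gamma,\ T(u,1)x). \]
Then $\tot(\Gamma.T)\cong(\tot\Gamma).T$, and its restrictions are the pairs $(\omega,1)$ with $\omega$ a restriction. So the sections of $\Gamma.T\to\Gamma$ are those terms $t$ of the $\Cat$ interpretation over $\tot\Gamma$ for which $t_\omega$ is an identity whenever $\omega$ is a restriction. Call such terms \emph{rigid}.

We use the type and term formers of the $\Cat$ interpretation over $\tot\Gamma$, and we only have to check that they preserve rigidity. The terms $\sci t$, $\sci^\op t$ and $1_t$ have only identity components. A term of $\Sigma_TS$ is rigid exactly when both its projections are. In \eqref{catJ}, if $\beta$ is a restriction then so is $\rho\beta$. Then $d_{\rho\beta}$ is an identity, and hence so is $e_\beta$.
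\end{construction}

A $\mu$-small topological category $C$ gives a closed type, which sends $c$ to the category of continuous maps from $c$ to the objects and morphisms of $C$. By the Yoneda lemma, its closed terms are the objects of $C$, and the terms of $C'$ in context $x:C$ are the continuous functors $C\to C'$. We say that this type \emph{presents} the directed space $|C|$.

The formulas above show that $C^\op$ is the opposite topological category. They also show that $C^\core$ and $\homt_C(a,b)$ are the space of objects and the space of morphisms from $a$ to $b$, each with only identity morphisms. Taking $C=MX$ and applying Lemma~\ref{moore}, we get the descriptions in Theorem~\ref{main}(3).

\subsection{The universe}

Let $\Cat_\mu$ be the category of $\mu$-small categories. Let $\mathsf V(c)$ be the category of functors $(\Sp/c)^{\mathrm{op}}\to\Cat_\mu$ and natural transformations, with $u^*$ given by precomposition. Each $\mathsf V(c)$ is $\kappa$-small, so $\mathsf V$ is a closed type.

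A substitution $\sigma:\Gamma\to\mathsf V$ gives the type $(c,\gamma)\mapsto\sigma_c(\gamma)(1_c)$. Conversely, a type $T$ with values in $\Cat_\mu$ gives the substitution defined by
\[ \sigma_c(\gamma)(u:c'\to c)=T(c',u^*\gamma). \]
These constructions are mutually inverse and natural in $\Gamma$. So the terms of $\mathsf V$ are exactly the types with values in $\Cat_\mu$. These are closed under $\core$, $\op$, $\homt$ and $\Sigma$, and they include each $MX$ with $X$ $\mu$-small.

For two such closed types $C$ and $C'$, the closed terms of $\homt_{\mathsf V}(C,C')$ are the morphisms $C\to C'$ in $\mathsf V(*)$. These are exactly the terms of $C'$ in context $x:C$. This proves Theorem~\ref{main}(3).

\section{The semantics in strict $\omega$-categories}\label{sec:omega}

We now restrict the rules so that non-invertible cells can appear in every dimension. Add a judgement saying that a type is \emph{flat}, and require it of $T$ in every rule of Section~\ref{sec:syntax}. Nothing is required of $\Theta$ or $D$.

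Closed types are flat, and flatness is stable under substitution. If $T$ is flat, then so are $T^\core$, $T^\op$, and $\homt_T(\sci^\op s,\sci t)$ for $s,t:T^\core$. So $\homt$ can still be iterated indefinitely, and transport and composition are still available for flat $T$.

\subsection{The Grothendieck construction}

In this section all $\omega$-categories are strict. Let $\U$ be the $\omega$-category of $\kappa$-small $\omega$-categories, whose homs are the cartesian internal homs. Its $2$-cells are thus the strict natural transformations. We use two groups of facts.

\smallskip
(G1) Each $\omega$-functor $F:X\to\U$ has a Grothendieck construction $X.F\to X$, which is the pullback along $F$ of the lax coslice $*/\U\to\U$. For $F=C(a,-)$, it is the lax coslice $a/C$. See \cite{War,AG} and the formulas of \cite[Definition 1]{BG}, of which we need only the following features.

The objects of $X.F$ are pairs $(x,\xi)$ with $\xi\in F(x)$. A cell of positive dimension from the object $(x,\xi)$ to the object $(x',\xi')$ is a pair $(y,\bar y)$. Here $y$ is a cell of $X$ from $x$ to $x'$, and $\bar y$ is a cell of $F(x')$ of the same dimension. The boundary of $\bar y$, and the composites $\circ_n$ for $n\ge1$, are given by fixed expressions in the compositions of $F(x')$. The entries of these expressions are $\xi'$, barred cells, and cells $F(y')\xi$, where $y'$ is one of the given cells of $X$ or one of their boundaries.

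If all these $y'$ are identities on a $1$-cell $\phi$, then $\bar y$ is an arbitrary cell from $F(\phi)\xi$ to $\xi'$, and such cells compose as in $F(x')$. Finally, writing $s_1$ for the $1$-dimensional source, we have
\begin{equation}\label{zero}
(z,\bar z)\circ_0(y,\bar y)=\bigl(z\circ_0y,\ \bar z\circ_0F(s_1z)\bar y\bigr).
\end{equation}

\smallskip
(G2) The Gray tensor product $\otimes$ is a biclosed monoidal structure with terminal unit. If $D_1$ is the free arrow, then $D_1\otimes D_1$ is the free lax square. Let $P$ be right adjoint to $-\otimes D_1$, so that homotopies are lax transformations. The fibre of the source map $PC\to C$ over $a$ is $a/C$, naturally in $(C,a)$. See \cite[Appendices A and B]{AM}; the oplax convention used there becomes ours on reversing even-dimensional cells. Since $D_1$ is a cocategory, homotopies can be composed. This composition is unital and commutes with whiskering on both sides.

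\smallskip
Let $A$ be a $1$-category and let $L:A\to\U$. By (G1),
\[ (A.L)\bigl((a,x),(a',x')\bigr)=\coprod_{\phi:a\to a'}L(a')\bigl(L(\phi)x,x'\bigr), \]
and every cell $(\phi,y)$ factors as $(1,y)\circ_0(\phi,1)$. So an $\omega$-functor $H:A.L\to Y$ amounts to a \emph{cocone}. This consists of $\omega$-functors $H_a:L(a)\to Y$ and strict natural transformations $H_\phi:H_a\Rightarrow H_{a'}L(\phi)$, such that $H_1=1$ and $H_{\psi\phi}=H_\psi L(\phi)\circ H_\phi$.

\begin{lemma}\label{fubini}
For $H:A.L\to\U$, put $K(a)=L(a).H_a$, and let $K(\phi)$ act by $L(\phi)$ on first components and by $H_\phi$ on second components. Then $A.L.H\cong A.K$ over $A$.
\end{lemma}

\begin{proof}
The pair $(L(\phi),H_\phi)$ preserves the expressions in (G1), so $K$ is a functor. Both $\omega$-categories have objects $(a,x,\xi)$. For a cell $(\phi,y)$ of $A.L$, we have $H(\phi,y)\xi=H_{a'}(y)(H_\phi\xi)$. So by (G1), the cells of $A.L.H$ over $\phi$ from $(a,x,\xi)$ to $(a',x',\xi')$ are the cells of $K(a')$ from $K(\phi)(x,\xi)$ to $(x',\xi')$. They have the same boundaries, and the same composites $\circ_n$ for $n\geq1$. For $\psi:a'\to a''$, equation \eqref{zero} gives
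\[ (\psi,z,\bar z)\circ_0(\phi,y,\bar y)=\bigl(\psi\phi,\ z\circ_0L(\psi)y,\ \bar z\circ_0H_{a''}(s_1z)H_\psi\bar y\bigr). \]
The last two entries are $(z,\bar z)\circ_0K(\psi)(y,\bar y)$, as required.
\end{proof}

\begin{lemma}\label{coslice}
The map $a/C\to*$, with the section $(a,1_a)$, has a contraction which is natural in $(C,a)$.
\end{lemma}

\begin{proof}
Let $\min:D_1\otimes D_1\to D_1$ take the minimum on objects and send the generating $2$-cell to an identity. Precomposition with it gives a natural map $PC\to PPC$. This is a homotopy to the identity of $PC$ from the map sending a path to the constant path at its source. It is constant on constant paths, and it becomes constant after composition with the source map. Restrict it to the fibre over $a$.
\end{proof}

\subsection{The interpretation}

A context is a $\lambda$-small $\omega$-category, and a type is an $\omega$-functor $T:\Gamma\to\U$, with comprehension $\Gamma.T$. By (G1) and (G2), a term of $T$ is a homotopy to $T$ from the constant $\omega$-functor at $*$. Closed types are $\omega$-categories, and closed terms are their objects.

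Let $\U_1\subset\U$ be the underlying $1$-category. A type is \emph{flat} if it factors through $\U_1$. In particular, every type over a $1$-category is flat.

\begin{prob}\label{omega}
To interpret $\core$, $\op$ and the rules for $\homt$ for flat types, compatibly with substitution.
\end{prob}

\begin{construction}{omega}
We treat the universal flat type $T:\U_1\to\U$, and obtain the general case by pullback.

Let $C^\core$ be the set of objects of $C$, and let $C^\op$ be the enriched opposite, so that $C^\op(x,y)=C(y,x)$. Both are endofunctors of $\U_1$. The natural inclusions of $C^\core$ give $\sci$ and $\sci^\op$.

By Lemma~\ref{fubini}, $\U_1.T^\op.T\cong\U_1.(T^\op\times T)$. The enriched hom functors $C^\op\times C\to\U$ form a cocone, whose transformations are the maps $C(x,y)\to C'(\phi x,\phi y)$. This defines the type $\homt$. The type $\homt_T(\sci^\op s,\sci t)$ is flat because it factors through the $1$-category $\U_1.T^\core.T^\core$.

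Now consider \eqref{AB}. Here $A=\U_1.T^\core$ is the $1$-category of pointed $\omega$-categories $(C,s)$. By Lemma~\ref{fubini}, $B\cong A.K$, where $K(C,s)=s/C$. The objects $(s,1_s)$ are preserved by each $K(\phi)$, so they define a section $j$ of $\rho:B\to A$. This interprets the introduction rule.

To construct a contraction, note that $P$ acts on strict natural transformations. Indeed, a transformation $X\times D_1\to Y$ gives
\[ PX\times D_1\to PX\times PD_1\cong P(X\times D_1)\to PY, \]
where the first map uses constant paths. This makes $P$ a $2$-functor, and the endpoint and constant path maps are $2$-natural.

Let $(\iota_a,\iota_\phi)$ be the cocone of the identity of $A.K$. Let $\eta_a:K(a)\to PK(a)$ be the contractions of Lemma~\ref{coslice}. Since $\eta$ is natural, $(P\iota_a\circ\eta_a,\ P\iota_\phi\circ\eta_a)$ is a cocone, and it defines $h:B\to PB$. By $2$-naturality, its two endpoints have the cocones of $j\rho$ and $1_B$. The homotopy $\rho h$ is constant because $\rho\iota_a$ and $\rho\iota_\phi$ are constant at $a$ and $\phi$. The homotopy $hj$ is constant because each $\eta_a$ is constant at $(s,1_s)$. So $h$ is a contraction.

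Given $(\Gamma,T,\Theta,D,d)$, pull $(\rho,j,h)$ back along $\Gamma.T^\core.\Theta\to A$, keeping the same names. The term $d$ is a homotopy $*\Rightarrow Dj$. Define $\scer(d)$ to be the composite homotopy
\[ *\ \overset{d\rho}{\Longrightarrow}\ Dj\rho\ \overset{Dh}{\Longrightarrow}\ D. \]
Whiskering with $j$ gives back $d$, because $\rho j=1$ and $hj$ is constant. The definition involves no choices, so it commutes with substitution.

Finally, $(T^\op)^\core=T^\core$ and $\homt_{T^\op}(t,s)=\homt_T(s,t)$. After exchanging the independent variables $s$ and $t$, left elimination for $T$ is therefore right elimination for $T^\op$.
\end{construction}

When the contexts and the values of the types are $1$-categories, these formulas reduce to those of Section~\ref{sec:spaces} for $\Cat$, including \eqref{catJ}. This proves Theorem~\ref{main}(4).

\begin{prop}
This interpretation does not extend to one of the unrestricted rules, even without $\Sigma$-types.
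\end{prop}

\begin{proof}
For closed $T$, the component of $h$ at $(t,f)$ is the $1$-cell $(f,1)$ of $s/T$. So on closed terms, $\comp$ is the composition of $T$. Hypothesis (b) of Theorem~\ref{obstruction} would then hold in any extension, with $u$ the identity of $a$. Taking $T=\mathcal W$ gives a contradiction, as in Corollary~\ref{nogo}.
\end{proof}

\subsection{Future work: weak $\omega$-categories}

Theorem~\ref{main}(4) concerns strict $\omega$-categories only. We have not constructed an interpretation of the flat rules in weak $(\infty,\infty)$-categories, which would be a common generalization of Sections~\ref{sec:infty} and \ref{sec:omega}. We have also not addressed the additional rules of \cite{NA,Neu,ChN}. For instance, our $\op$ on $\infty$-categories is an involution only up to equivalence.

\end{document}
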